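# Classification of nonnegative solutions of parabolic equations with general superlinear absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nonnegative solution of $\partial_tu-\operatorname{div}(A\nabla u)+a\,g(u)=0$ in $\mathbb R^N\times(0,\infty)$ is σ-moderate and is determined by its fine initial trace. The coefficients are merely measurable, and $g$ need not be homogeneous, convex or of polynomial growth. In particular $g(u)=e^u-1$ is allowed. This extends the classification of Gkikas and Véron for $\partial_tu-\Delta u+u^q=0$. We also estimate every solution from above and below in terms of its trace. For doubling $g$ we describe all traces by a Wiener criterion that does not depend on the operator.

## 1. Introduction

We study
$$\partial_tu-Lu+a(x,t)\,g(u)=0\quad\text{in }Q=\mathbb R^N\times(0,\infty),\qquad L=\operatorname{div}(A(x,t)\nabla),\tag{1}$$
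under two standing assumptions.

**(H1)** $A$ is symmetric and measurable, with $\Lambda^{-1}I\le A\le\Lambda I$. The function $a$ is measurable, with $\Lambda^{-1}t^\alpha\le a\le\Lambda t^\alpha$ for some $\alpha>-1$.

**(H2)** $g:[0,\infty)\to[0,\infty)$ is locally Lipschitz, $g(0)=0$, and $b(r)=g(r)/r$ is nondecreasing. For some $\delta\in(0,1]$ and $r_0>0$, the function $b(r)/r^\delta$ is positive and nondecreasing on $[r_0,\infty)$.

We put $b(0)=b(0+)$. Examples are $r^q$ and $r^q\log(1+r)$ with $q>1$, as well as $e^r-1$, $\sinh r$ and $e^{r^2}-1$.

A *solution* is a continuous weak solution $u\ge0$. No initial or growth condition is imposed. It is *moderate* if $ag(u)$ is locally integrable up to $t=0$, and *σ-moderate* if it is an increasing limit of moderate solutions.

### Previous results

For $\partial_tu-\Delta u+u^q=0$ with $q<1+2/N$, Marcus and Véron [MV1] classified the solutions by their initial trace. Le Gall [LG] had treated $N=1$, $q=2$. Al Sayed and Véron [AV] classified solutions for the absorption $t^\alpha u^q$ in the subcritical range $q<1+2(1+\alpha)/N$.

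For $u^q$ with $q\ge1+2/N$, Marcus and Véron [MV2] proved capacitary estimates for the maximal solution vanishing initially off a closed set, and showed that it is σ-moderate. Building on this, Gkikas and Véron [GV1, Theorems A and C] gave the full classification: every solution is σ-moderate and is determined by a trace defined through the Bessel capacity $C_{2/q,q'}$.

To my knowledge, that is the best supercritical result to date. For general $g$, Nguyen Phuoc and Véron [NV] constructed a rough trace and, for subcritical convex $g$, minimal and maximal solutions.

In the elliptic setting, Dynkin and Kuznetsov [DK] asked whether all solutions are σ-moderate. For powers in smooth domains this was proved by Mselati [Ms], Dynkin [D] and Marcus [M]. Ancona and Marcus [AM] obtained partial results for general nonlinearities.

### New results

All measures are nonnegative Borel measures on $\mathbb R^N$, and $\|\sigma\|$ denotes total mass. Call a solution $z$ *finite* if $\sup_t\|z(t)\|_{L^1}<\infty$. By Lemma 2 below, a finite solution is moderate and is determined by a finite initial measure $\sigma$. We then call $\sigma$ *good* and write $z=u_\sigma$.

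**Theorem 1.** *Every solution of (1) is the limit of an increasing sequence of finite solutions. In particular, it is σ-moderate.*

Put $V_u=a\,b(u)$. Let $X$ be the diffusion whose transition density is the fundamental solution of $\partial_t-L$. Following the elliptic fine trace of [DK], define
$$S(u)=\Big\{y:\int_0^1V_u(X_t,t)\,dt=\infty\ \text{ a.s. when }X_0=y\Big\},$$
$$\nu_u(E)=\sup\{\sigma(E\setminus S(u)):u_\sigma\le u\},\qquad \operatorname{tr}u=\nu_u+\infty_{S(u)}.$$
Here $\infty_F(E)$ equals $\infty$ if $E\cap F\neq\emptyset$, and $0$ otherwise. For any measure $\tau$, put
$$U_\tau=\sup\{u_\sigma:\sigma\text{ good},\ \sigma\le\tau\}.$$

**Theorem 2.**

*(a) Every solution satisfies $u=U_{\operatorname{tr}u}$. Moreover, $u_1\le u_2$ if and only if $\operatorname{tr}u_1\le\operatorname{tr}u_2$.*

*(b) Let $F$ be a Borel set, let $\nu(F)=0$, and put $\tau=\nu+\infty_F$. Then $(F,\nu)=(S(u),\nu_u)$ for some solution $u$ if and only if $\nu$ is an increasing limit of good measures and $S(U_\tau)=F$.*

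Let $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. For a finite measure $\sigma$ define the energy
$$E_t(\sigma)=\int_0^t\!\!\int s^\alpha g(G_s*\sigma)\,dx\,ds.$$
With open balls and the convention $\sup\emptyset=0$, set
$$M_\tau(x,t)=t^{-N/2}\sup\big\{\|\sigma\|:\ \sigma\le\tau,\ \sigma\text{ carried by }B(x,\sqrt t),\ E_t(\sigma)<\|\sigma\|<\infty\big\}.$$

**Theorem 3.** *There are $c,C,T_1>0$, depending only on $N,\Lambda,\alpha,g$, such that for every measure $\tau$ and every $t\le T_1$,*
$$c\,M_\tau(x,t)\le U_\tau(x,t)\le C\,\big(G_{Ct}*M_\tau(\cdot,t)\big)(x).$$
*In particular, this holds for every solution $u$, with $\tau=\operatorname{tr}u$.*

**Theorem 4.** *Assume also that $g(2r)\le Cg(r)$ for $r\ge r_0$. In the notation of Theorem 2(b), $(F,\nu)=(S(u),\nu_u)$ for some solution $u$, necessarily unique, if and only if:*

1. *$\nu$ is a countable sum of finite measures with $E_1<\infty$;*
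2. *$F=\Theta(\tau)$, where $\Theta(\tau)=\{y:\int_0 t^\alpha\, b(M_\tau(y,t))\,dt\text{ diverges at }0\}$.*

*Thus the set of traces depends only on $N$, $g$ and $\alpha$.*

Theorem 1 contains Theorem C of [GV1], and Theorems 2 and 4 play the role of its Theorem A. The results appear to be new already for $\partial_tu-\Delta u+e^u-1=0$, for supercritical $t^\alpha u^q$ with $\alpha\ne0$, and for supercritical $u^q$ with measurable $A$.

Some superlinearity is necessary. For $g(r)=r\log^\beta(1+r)$ with $1<\beta\le2$, there are infinitely many solutions above the maximal $x$-independent one [NV], so Theorem 1 fails. We do not treat $\beta>2$.

**Method.** As in [D, M, GV1], we regard $u$ as a solution of the linear equation with potential $V_u$. As in [MV1, MV2], we first show that two solutions are comparable and then that they are equal. The main new step is Lemma 5: multiplying $u(\cdot,s)$ by the survival probability for the potential $V_u$ gives a measure of controlled energy, uniformly as $s\to0$. This is in the spirit of Lyons' comparison of survival and capacity on trees [Ly]. It replaces all the Besov space estimates.

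We use no result of [GV1]. Section 7.2 of its arXiv version relies on the bound $|\nabla\psi|\le C_1+C_2\log(T/t)$ for the backward heat potential $\psi$ of any $0\le V\le C/t$. That bound fails for $V=t^{-1}1_{\{x_1>0\}}$, where $\partial_1\psi(0,t)\asymp t^{-1/2}$. Lemma 4 is our substitute for that linear theory.

## 2. Preliminaries

Constants $c,C$ depend only on $N,\Lambda,\alpha,g$ unless stated otherwise.

### Linear theory

We use the following classical facts [Ar, Mo]. The fundamental solution $p(x,t;y,s)$ of $\partial_t-L$, for $0\le s<t$, is continuous. It has integral $1$ in $x$ and in $y$, satisfies the Chapman–Kolmogorov identity, and obeys
$$cG_{c(t-s)}(x-y)\le p(x,t;y,s)\le CG_{C(t-s)}(x-y).$$

For bounded $W\ge0$, the operator $\partial_t-L+W$ has a kernel $p^W\le p$. This kernel decreases when $W$ increases, and it satisfies Chapman–Kolmogorov. Write $P_{t,s}$ and $P^W_{t,s}$ for the corresponding integral operators. A bounded solution of $(\partial_t-L+W)z=h$, with $h$ bounded, satisfies
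$$z(t)=P^W_{t,s}z(s)+\int_s^tP^W_{t,\ell}\,h(\ell)\,d\ell.\tag{2}$$

Bounded nonnegative data at a time $s>0$ generate a unique bounded solution of (1) for $t>s$. Locally bounded families of solutions are equicontinuous on compact sets, and their limits are solutions.

The difference of two bounded solutions solves the linear equation with potential $a\,\frac{g(z_1)-g(z_2)}{z_1-z_2}$, taken to be $V_{z_2}$ where $z_1=z_2$. This potential is at least $V_{z_2}$, because $b$ is nondecreasing. Hence
$$(z_1-z_2)_+(t)\le P^{V_{z_2}}_{t,s}(z_1-z_2)_+(s).\tag{3}$$

**Lemma 1.** *Every solution is bounded on $\mathbb R^N\times[s,\infty)$ for each $s>0$. There is a constant $\kappa$ such that, for $t\le1$,*
$$u\le Ct^{-(1+\alpha)/\delta},\qquad V_u\le\kappa/t.$$

*Proof.* Test (1) with $u\eta^k$, where $\eta\in C_c^\infty(Q)$, $0\le\eta\le1$ and $k=2+4/\delta$. Since $rg(r)\ge cr^{2+\delta}-C$, we get
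$$\iint u^{2+\delta}\eta^k\le C_\eta+C_\eta\iint u^2\eta^{k-2}.$$
Young's inequality then bounds the left side, uniformly under spatial translations of $\eta$. Moser's estimate for subsolutions and (2) give the first assertion.

Next compare $u$ with the supersolution $\Phi$ defined by $\Phi'(\ell)=-\Lambda^{-1}\ell^\alpha g(\Phi(\ell))$ and $\Phi(t/2)=\sup u(t/2)$. If $\Phi(t)>r_0$, then (H2) gives
$$ct^{1+\alpha}\le\int_{\Phi(t)}^\infty\frac{dr}{g(r)}\le\frac1{\delta\, b(\Phi(t))}.$$
Both bounds follow. ∎

By (3), it suffices to prove inequalities between solutions for $t\le1$.

Call $W$ *admissible* if $0\le W\le2\kappa/t$ on $\mathbb R^N\times(0,1]$. For such $W$,
$$(s/t)^{2\kappa}\,p(x,t;y,s)\le p^W(x,t;y,s)\le p(x,t;y,s),\qquad 0<s<t\le1.\tag{4}$$
For $s=0$, define $p^W$ as the decreasing limit of the kernels for $W1_{\{t>\varepsilon\}}$ (compare [GV2]):
$$p^W(x,t;y,0)=\lim_{\varepsilon\downarrow0}\int p^W(x,t;z,\varepsilon)\,p(z,\varepsilon;y,0)\,dz.$$
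Chapman–Kolmogorov persists. The *survival probability* is
$$\phi^W_{t,s}(y)=\int p^W(x,t;y,s)\,dx,\qquad 0\le s<t\le1.$$
By (2) and (4), it is locally Lipschitz in $t>s$, and
$$-\partial_t\phi^W_{t,s}(y)=\int W(x,t)\,p^W(x,t;y,s)\,dx,\qquad (t/T)^{2\kappa}\phi^W_{t,s}\le\phi^W_{T,s}\le\phi^W_{t,s}\quad(t\le T).\tag{5}$$

The Feynman–Kac formula gives $\phi^W_{1,0}(y)=\mathbb E_y\exp(-\int_0^1W(X_t,t)\,dt)$. Therefore, with $V=V_u$,
$$S(u)=\{\phi^V_{1,0}=0\}=\{\phi^{2V}_{1,0}=0\}.\tag{6}$$
In particular $S(u)$ is a Borel set.

### Finite solutions

**Lemma 2.**

*(a) For each finite solution $z$ there is a unique finite measure $\sigma$ with $\|z(s)-P_{s,0}\sigma\|_{L^1}\to0$ as $s\to0$. It determines $z=u_\sigma$, and*
$$z(t)\le P_{t,0}\sigma,\qquad \|z(t)\|_{L^1}+\int_0^t\!\!\int ag(z)=\|\sigma\|.$$

*(b) $u_\sigma\le u_{\sigma'}$ if and only if $\sigma\le\sigma'$. For admissible $W$, we have $P^W_{t,s}u_\sigma(s)\to P^W_{t,0}\sigma$ as $s\to0$. In particular $u_\sigma(t)=P^V_{t,0}\sigma$ with $V=V_{u_\sigma}$.*

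*(c) A finite measure $\sigma$ is good if $\int_0^T\!\int ag(P_{t,0}\sigma)<\infty$ for some $T>0$, or if $\sigma\le\bar\sigma$ with $\bar\sigma$ good.*

*(d) If $\sigma_1,\sigma_2$ are good, so is $\sigma_1\vee\sigma_2$. The function $u_{\sigma_1\vee\sigma_2}$ is the least solution above $u_{\sigma_1}$ and $u_{\sigma_2}$.*

*Proof.* (a) Take a sequence $s\to0$ along which $z(s)\,dy$ converges vaguely to some $\sigma$. Since $p(x,t;\cdot,s)\to p(x,t;\cdot,0)$ in $C_0(\mathbb R^N)$, formula (2) yields
$$z(t)+\int_0^tP_{t,\ell}[ag(z)]\,d\ell=P_{t,0}\sigma.$$
Integration in $x$ gives the mass identity and the $L^1$ convergence. The measure is unique because $P_{s,0}\sigma\rightharpoonup\sigma$. It determines $z$ by (3).

(b) This follows from (a), (3) and the definition of $P^W_{t,0}$.

(c), (d) Let $z_s$ be the solution with datum $h_s\le P_{s,0}\sigma$ at time $s$. Along a sequence $s\to0$, the $z_s$ converge to a finite solution $u_{\sigma'}$ with $\sigma'\le\sigma$.

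For (c), take $h_s=P_{s,0}\sigma$ in the first case and $h_s=\min(P_{s,0}\sigma,u_{\bar\sigma}(s))$ in the second. Then $\|h_s\|_{L^1}\to\|\sigma\|$, and $ag(z_s)$ has a fixed integrable majorant for small times. The mass identity passes to the limit, so $\sigma'=\sigma$.

For (d), take $\sigma=\sigma_1\vee\sigma_2$ and $h_s=\max(u_{\sigma_1}(s),u_{\sigma_2}(s))$. Then $u_{\sigma'}\ge u_{\sigma_i}$ for $i=1,2$, so $\sigma'=\sigma$. Any solution above both $u_{\sigma_i}$ dominates every $z_s$. ∎

Suppose a nonempty family of good measures is closed under $\vee$. Then the supremum of the corresponding $u_\sigma$ is a solution, and it is the limit of an increasing sequence from the family. Indeed, one approximates the supremum on a countable dense set and uses equicontinuity. In particular, $U_\tau$ is a solution.

**Lemma 3.** *Let $u$ be a solution and $V=V_u$. Let $W=V+D$ with $0\le D\le V$, and suppose that $Vu\le C(Du+t^\alpha)$ for $t\le1$. For every solution $z\le u$, the limit*
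$$\Pi z(t)=\lim_{s\to0}P^W_{t,s}z(s)\le z(t),\qquad t\le1,$$
*exists and satisfies $P^W_{t,s}\Pi z(s)=\Pi z(t)$. If solutions $z_n\le u$ converge pointwise to $z$, then $\Pi z_n\to\Pi z$.*

*Proof.* We have $(\partial_t-L+W)z=(W-V_z)z\ge0$. By (2), the limit exists and
$$\Pi z(t)=z(t)-\int_0^tP^W_{t,\ell}[(W-V_z)z]\,d\ell.$$
The invariance follows from Chapman–Kolmogorov and dominated convergence.

Taking $z=u$ shows that $\int_0^tP^W_{t,\ell}[Du]\,d\ell\le u(t)$. Also
$$0\le(W-V_{z_n})z_n\le2Vu\le C(Du+\ell^\alpha).$$
Dominated convergence gives the last assertion. ∎

## 3. Survival probability and energy

The next lemma factorizes the killed kernel. Factorizations through survival probabilities are known for other kinds of killing; see, for example, [CKSV].

**Lemma 4.** *There are $K\ge2$ and $C_0\ge1$ such that, for admissible $W$ and $0\le s<t\le1$,*
$$C_0^{-1}\phi^W_{t,s}(y)\,G_{(t-s)/K}(x-y)\le p^W(x,t;y,s)\le C_0\,\phi^W_{t,s}(y)\,G_{K(t-s)}(x-y).$$

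*Proof.* Let $s>0$. For $t\le4s$ the claim follows from (4).

Fix $y$ and consider the probability densities $\rho_t=p^W(\cdot,t;y,s)/\phi^W_{t,s}(y)$. By (4) and (5),
$$cP_{2t,t}\rho_t\le\rho_{2t}\le CP_{2t,t}\rho_t,\qquad s<t\le1/2.\tag{7}$$
For a small fixed $\gamma>0$, put $J(t)=\int e^{\gamma|x-y|^2/t}\rho_t(x)\,dx$. Since $|x-y|^2\le\frac32|z-y|^2+3|x-z|^2$,
$$\int e^{\gamma|x-y|^2/2t}\,p(x,2t;z,t)\,dx\le Ce^{\frac34\gamma|z-y|^2/t}.$$
Jensen's inequality now gives $J(2t)\le CJ(t)^{3/4}$. Also $J(t)\le C$ for $s<t\le2s$, by (4). By induction, $J\le C$ on $(s,1]$.

Hence $\rho_t$ gives mass at least $1/2$ to $B(y,C\sqrt t)$. By (7),
$$\rho_{2t}(x)\ge ct^{-N/2}e^{-C|x-y|^2/t}.$$
For the upper bound, use
$$p(x,2t;z,t)\le Ct^{-N/2}e^{-\gamma|x-z|^2/t}\le Ct^{-N/2}e^{-\gamma|x-y|^2/2t}\,e^{\gamma|z-y|^2/t}.$$
With (7) and $J\le C$, this gives $\rho_{2t}(x)\le Ct^{-N/2}e^{-\gamma|x-y|^2/2t}$. These two bounds prove the claim at all times larger than $4s$.

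For $s=0$, apply the result to $W1_{\{t>\varepsilon\}}$, let $s\to0$, and then let $\varepsilon\to0$. ∎

We need the shifted energy
$$E^s_t(\mu)=\int_0^t\!\!\int(s+\ell)^\alpha g(G_\ell*\mu)\,dx\,d\ell,$$
so that $E^0_t=E_t$. For $0\le\theta\le1$, (H2) gives
$$b(\theta r)\le\theta^\delta b(r)+b(r_0),\qquad E^s_t(\theta\mu)\le\theta^{1+\delta}E^s_t(\mu)+C\theta(s+t)^{1+\alpha}\|\mu\|.\tag{8}$$

**Lemma 5.** *There are constants $\varepsilon_0,T_0\in(0,1)$ with the following property. Let $u$ be a solution, $V=V_u$, and $0\le s<T\le T_0$. Let $\lambda$ be a finite measure with $P^V_{t,s}\lambda\le u(t)$ for $s<t\le T$. Then $\mu=\varepsilon_0\phi^V_{T,s}\lambda$ satisfies*
$$E^s_{(T-s)/K}(\mu)\le\tfrac12\|\mu\|.$$

*Proof.* Write $\phi_t=\phi^V_{t,s}$ and restrict $\lambda$ to $\{\phi_T>0\}$. Put $\theta_t=\phi_T/\phi_t\le1$ and
$$m(x,t)=\int p^V(x,t;y,s)\,\theta_t(y)\,d\lambda(y)\le u(x,t).$$
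Let $\eta=C_0\varepsilon_0$, which we take to be at most $1$. Then $\int m(x,t)\,dx=\int\phi_T\,d\lambda$, and Lemma 4 gives
$$G_{(t-s)/K}*\mu\le\eta\, m(\cdot,t).\tag{9}$$

Hölder's inequality gives $m^{1+\delta}\le u^\delta\int p^V\theta_t^{1+\delta}\,d\lambda$. Where $u>0$, (8) gives $b(\eta m)\le(\eta m/u)^\delta b(u)+b(r_0)$. Therefore
$$a\,g(\eta m)\le\eta^{1+\delta}\,V\int p^V\theta_t^{1+\delta}\,d\lambda+\eta\, b(r_0)\,a\,m.$$

For each $y$, (5) gives
$$\int_s^T\!\!\int V\,p^V\,\theta_t^{1+\delta}\,dx\,dt=\phi_T^{1+\delta}\int_s^T\frac{-\partial_t\phi_t}{\phi_t^{1+\delta}}\,dt\le\frac{\phi_T}{\delta}.$$
Since $\eta\int\phi_T\,d\lambda=C_0\|\mu\|$, we obtain
$$\int_s^T\!\!\int a\,g(\eta m)\le C(\eta^\delta+T^{1+\alpha})\|\mu\|.$$
Insert (9) and substitute $t=s+K\ell$, noting that $s+\ell\le t\le K(s+\ell)$. The claim follows when $\varepsilon_0$ and $T_0$ are small. ∎

**Lemma 6.** *After decreasing $T_0$, there is a constant $\varepsilon_1\in(0,1)$ with the following property. Let $T\le T_0$ and $0\le s\le T/2$. Let $\mu$ be a finite measure carried by $B(x,\sqrt T)$, with $E^s_{(T-s)/K}(\mu)\le\|\mu\|$.*

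- *If $s=0$, then $\varepsilon_1\mu$ is good. Put $z=u_{\varepsilon_1\mu}$.*
- *If $s>0$, assume $\mu\le u(s)\,dy$ for some solution $u$. Let $z$ be the solution with datum $\varepsilon_1\mu$ at time $s$.*

*In both cases $z(x,T)\ge cT^{-N/2}\|\mu\|$.*

*Proof.* Let $T'=s+(T-s)/K^2$. Lemma 4 with $W=0$ gives $P_{t,s}\mu\le C_0G_{K(t-s)}*\mu$. By (8), for small $\varepsilon_1$ and $T_0$,
$$\int_s^{T'}\!\!\int a\,g(\varepsilon_1P_{t,s}\mu)\le CE^s_{(T-s)/K}(C_0\varepsilon_1\mu)\le C\varepsilon_1(\varepsilon_1^\delta+T^{1+\alpha})\|\mu\|\le\tfrac12\varepsilon_1\|\mu\|.$$
When $s=0$, Lemma 2(c) shows that $\varepsilon_1\mu$ is good.

In both cases $z(t)\le\varepsilon_1P_{t,s}\mu$, so the mass identity gives $\|z(T')\|_{L^1}\ge\varepsilon_1\|\mu\|/2$. By the Gaussian upper bound, at least $\varepsilon_1\|\mu\|/4$ of this mass lies in $B(x,C\sqrt T)$.

Finally, $V_z\le\kappa/t$, $T'\ge T/K^2$ and $T-T'\ge3T/8$. So (4) gives
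$$z(x,T)\ge c\,(P_{T,T'}z(T'))(x)\ge cT^{-N/2}\|\mu\|.\qquad∎$$

## 4. Proof of Theorem 1

Let $u$ be a solution, $V=V_u$ and $\phi=\phi^V$. Let $v$ be the supremum of the finite solutions below $u$. By Lemma 2(d), $v$ is a solution and there are finite solutions $v_n\uparrow v$. We must show that $v=u$. Below, $s\to0$ along a fixed sequence.

We use the following observation twice.

**(O)** Suppose $z_s$ solves (1) for $t>s$, with $z_s(s)\le u(s)$ and $\sup_s\|z_s(s)\|_{L^1}<\infty$. Then $\limsup_{s\to0}z_s\le v$ pointwise.

Indeed, every subsequence has a further subsequence converging to a finite solution below $u$.

**Step 1: an averaged lower bound.** For $T\le1$ and $0<s\le T/2$, put
$$h_{T,s}(x)=T^{-N/2}\int_{B(x,\sqrt T)}\phi_{T,s}(y)\,u(y,s)\,dy.$$
Since $u(T)=P^V_{T,s}u(s)$, Lemma 4 gives
$$h_{T,s}(x)\le Cu(x,T).\tag{10}$$

Let $T\le T_0$. Apply Lemma 5 to $\lambda=1_{B(x,\sqrt T)}u(s)\,dy$, and then Lemma 6 to the resulting $\mu$. We obtain solutions $z_s\le u$ with $z_s(x,T)\ge ch_{T,s}(x)$. Their masses are bounded, by (10). So (O) gives
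$$v(x,T)\ge c\limsup_{s\to0}h_{T,s}(x),\qquad T\le T_0.\tag{11}$$

**Step 2: an estimate for the backward kernel.** Fix $(x_0,t_0)$ with $t_0\le1$. Put $\psi(y,t)=p^V(x_0,t_0;y,t)$ and $t_j=4^{-j}t_0$. For $j\ge1$ define
$$I_j(y)=t_j^{-N/2}\int e^{-|x-y|/\sqrt{t_j}}\,\psi(x,t_j)\,dx,\qquad Z_j(y)=t_j^{-N/2}\int_{B(y,\sqrt{t_j})}\psi(x,t_j)\,dx.$$
We claim that, with $C$ depending only on $N,\Lambda,\alpha,g$,
$$I_j\le CZ_j\quad\text{on any given bounded set, for all sufficiently large }j.\tag{12}$$

By (4), $\psi(x,t_{j+1})$ is comparable to $\int\psi(z,t_j)\,p(z,t_j;x,t_{j+1})\,dz$. The Gaussian lower bound therefore gives, for each $R\ge1$,
$$t_j^{-N/2}\int_{B(y,R\sqrt{t_j})}\psi(z,t_j)\,dz\le C(R)\,Z_{j+1}(y).$$
In particular $Z_j\le C_1Z_{j+1}$. The Gaussian upper bound gives
$$I_{j+1}(y)\le C_2\,t_j^{-N/2}\int e^{-2|z-y|/\sqrt{t_j}}\,\psi(z,t_j)\,dz\le C_2e^{-R}I_j(y)+C_2C(R)Z_{j+1}(y).$$
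Choose $R$ with $C_1C_2e^{-R}\le1/2$. Then
$$\frac{I_{j+1}}{Z_{j+1}}\le\frac12\,\frac{I_j}{Z_j}+C.$$
Since $\psi(\cdot,t_1)$ lies between two Gaussians, $I_1/Z_1$ is locally bounded. This proves (12).

**Step 3: $u\le C_*v$ for $t\le1$.** We may assume $u(x_0,t_0)>0$. For $0<s\le t_0/2$,
$$u(x_0,t_0)=\int\psi(y,s)\,u(y,s)\,dy,\qquad \psi(y,s)\le C\,G_{Kt_0}(x_0-y)\,\phi_{t_0,s}(y).$$
By (10) and Lemma 1, the measures $\phi_{t_0,s}u(s)\,dy$ give uniformly bounded mass to all balls of radius $\sqrt{t_0}$. Hence there is a ball $B$, independent of $s$, such that
$$\int_B\psi(y,s)\,u(y,s)\,dy\ge\tfrac12u(x_0,t_0).$$

Choose $T=t_j\le T_0$ such that (12) holds on $B$. For $y\in B$ and $s\le T/2$, Lemma 4 gives
$$\psi(y,s)=\int\psi(x,T)\,p^V(x,T;y,s)\,dx\le C\phi_{T,s}(y)I_j(y)\le C\phi_{T,s}(y)Z_j(y).$$
Now use $V_v\le V$, then (11), then the reverse Fatou lemma, which (10) justifies:
$$\begin{aligned}v(x_0,t_0)&\ge\int\psi(x,T)\,v(x,T)\,dx\ \ge\ c\limsup_{s\to0}\int\psi(x,T)\,h_{T,s}(x)\,dx\\&=c\limsup_{s\to0}\int Z_j(y)\,\phi_{T,s}(y)\,u(y,s)\,dy\ \ge\ c'\,u(x_0,t_0).\end{aligned}$$
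The constant $c'$ does not depend on $(x_0,t_0)$. Put $C_*=\max(1,1/c')$.

**Step 4: $u=v$.** The function $w=u-v\ge0$ satisfies
$$(\partial_t-L+V)w=-(V-V_v)v\le0.$$
Where $v\ge r_0$ and $t\le1$, (H2) and Step 3 give
$$(V-V_v)v\ge\big(1-(v/u)^\delta\big)Vv\ge\delta\,\frac wu\,Vv\ge\frac\delta{C_*}Vw.$$
Put $D=(\delta/C_*)V1_{\{v\ge r_0\}}$ and $W=V+D$. Where $v<r_0$, we have $Vu\le\Lambda t^\alpha g(C_*r_0)$. So Lemma 3 applies. Since $(\partial_t-L+W)w\le0$, formula (2) gives
$$w\le\Pi u-\Pi v.\tag{13}$$

Fix $n$, and let $z_s$ be the solution with datum $\min(u,C_*v_n)(s)$ at time $s$. By Step 3, this datum is at least $u(s)-C_*(v-v_n)(s)$. Since $V_{z_s}\le W$,
$$z_s(t)\ge P^W_{t,s}\big[u-C_*(v-v_n)\big](s).$$
By (O), it follows that $v\ge\Pi u-C_*(\Pi v-\Pi v_n)$. Letting $n\to\infty$ and using Lemma 3, we get $v\ge\Pi u$.

Apply $P^W_{t,s}$ to this inequality at time $s$ and let $s\to0$. This gives $\Pi v\ge\Pi u$. By (13), $w=0$ for $t\le1$, and hence everywhere. ∎

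## 5. Proof of Theorem 2

Let $u$ be a solution, $V=V_u$ and $S=S(u)$. By (5), (6) and Lemma 4, the kernels $p^V(x,t;y,0)$ and $p^{2V}(x,t;y,0)$ vanish for $y\in S$ and are positive for $y\notin S$.

The family $\{\sigma:u_\sigma\le u\}$ is directed, so $\nu_u$ is a measure. For $\sigma$ in this family, Lemma 2(b) gives $\int p^V(0,1;y,0)\,d\sigma(y)\le u(0,1)$. Hence $\nu_u$ is finite on the sets
$$H_k=\{y:p^V(0,1;y,0)>1/k\},$$
which increase to $S^c$. Choose an increasing sequence $\sigma_k$ in the family with $\sigma_k(H_k)\ge\nu_u(H_k)-1/k$. Then
$$\sigma_k|_{S^c}\uparrow\nu_u.\tag{14}$$

**(a)** We show that a good measure $\sigma$ satisfies $u_\sigma\le u$ if and only if $\sigma\le\operatorname{tr}u$. The forward implication holds by definition.

Suppose that $\sigma\le\operatorname{tr}u$. Then
$$(\sigma-\sigma_k)_+(S^c)\le1/k+\sigma(S^c\setminus H_k)\to0.$$
By (3), $(u_\sigma-u)_+(t)\le P^V_{t,s}(u_\sigma-u_{\sigma_k})_+(s)$. Letting $s\to0$ and using Lemma 2(a), we get
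$$(u_\sigma-u)_+(t)\le P^V_{t,0}(\sigma-\sigma_k)_+\le Ct^{-N/2}(\sigma-\sigma_k)_+(S^c)\to0.$$
So $u_\sigma\le u$. Theorem 1 now gives $u=U_{\operatorname{tr}u}$.

Consequently $\operatorname{tr}u_1\le\operatorname{tr}u_2$ implies $u_1\le u_2$. Conversely, if $u_1\le u_2$, then $S(u_1)\subset S(u_2)$ and $\nu_{u_1}\le\nu_{u_2}$ off $S(u_2)$.

**(b)** Necessity follows from (a), (14) and Lemma 2(c).

For sufficiency, put $u=U_\tau$, so that $S(u)=F$. Since $\nu$ is an increasing limit of good measures, $\nu\le\nu_u$.

Choose good measures $\lambda_n\le\tau$ with $u_{\lambda_n}\uparrow u$. Apply Lemma 3 with $W=2V$, and put $\chi(y)=p^{2V}(0,1;y,0)$. This function vanishes exactly on $F$. By Lemma 2(b), $\Pi u_\sigma(0,1)=\int\chi\,d\sigma$ whenever $u_\sigma\le u$. Therefore
$$\int\chi\,d\nu_u=\sup_{u_\sigma\le u}\int\chi\,d\sigma\le\Pi u(0,1)=\lim_n\int\chi\,d\lambda_n\le\int\chi\,d\nu.$$
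The left side is finite, $\nu\le\nu_u$, and $\chi>0$ off $F$. Hence $\nu=\nu_u$. ∎

## 6. Proofs of Theorems 3 and 4

Write $M=M_\tau$. This function is lower semicontinuous. Indeed, a competitor for $M(x,t)$, restricted to a compact subset of the ball carrying almost all its mass, is a competitor at all nearby points.

### Proof of Theorem 3

Let $t\le T_1:=T_0/K$. The lower bound is Lemma 6, with $s=0$ and $T=t$, applied to each competitor for $M(x,t)$.

For the upper bound, let $\sigma\le\tau$ be good and put $V=V_{u_\sigma}$. Apply Lemma 5 to $u_\sigma$, with $s=0$, $T=Kt$ and $\lambda=1_{B(z,\sqrt t)}\sigma$. The resulting measure is either zero or a competitor for $M(z,t)$. With (5), this gives
$$\int_{B(z,\sqrt t)}\phi^V_{t,0}\,d\sigma\le Ct^{N/2}M(z,t).$$
We also have $G_{Kt}(x-y)\le Ct^{-N/2}\int_{B(y,\sqrt t)}G_{2Kt}(x-z)\,dz$. By Lemma 2(b), Lemma 4 and Fubini's theorem,
$$u_\sigma(x,t)\le C\int G_{Kt}(x-y)\,\phi^V_{t,0}(y)\,d\sigma(y)\le C\int G_{2Kt}(x-z)\,M(z,t)\,dz.$$
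Take the supremum over $\sigma$. ∎

### Proof of Theorem 4

The doubling assumption gives an exponent $d$ such that
$$b(Rr)\le CR^d(1+b(r)),\qquad R\ge1,\ r\ge0.\tag{15}$$
By Theorem 2(b), it suffices to prove two statements:

- condition 1 holds exactly when $\nu$ is an increasing limit of good measures;
- $S(U_\tau)=\Theta(\tau)$ for every measure $\tau$.

**Step 1: the condition on $\nu$.** For a finite measure, finiteness of $E_t$ does not depend on $t$. By (15), the finite measures of finite energy form a convex cone. They are good, by Lemma 2(c) and the Gaussian upper bound. So condition 1 implies that $\nu$ is an increasing limit of good measures.

Conversely, such a limit is a countable sum of good measures, by Lemma 2(c). It therefore suffices to decompose one good measure $\sigma$. Let $V=V_{u_\sigma}$. We have
$$\int\phi^V_{t,0}\,d\sigma=\|u_\sigma(t)\|_{L^1}\to\|\sigma\|\qquad(t\to0),$$
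and the zero set of $\phi^V_{t,0}$ does not depend on $t$. So $\phi^V_{T_0,0}>0$ $\sigma$-almost everywhere. By Lemma 5, $\phi^V_{T_0,0}\sigma$ has finite energy. Hence the restrictions of $\sigma$ to the sets $\{\frac1{k+1}<\phi^V_{T_0,0}\le\frac1k\}$ have finite energy, and they sum to $\sigma$.

**Step 2: comparison of scales.** Let $\beta=N+(2+2\alpha)/\delta$. After decreasing $T_1$, we claim that
$$M(x,t)\le CR^\beta M(y,R^2t)\quad\text{whenever }R\ge1+|x-y|/\sqrt t\text{ and }R^2t\le T_1.\tag{16}$$

The function $\hat g(r)=\int_0^rb$ is convex, and $g(r/2)\le\hat g(r)\le g(r)$. By Jensen's inequality, $\int\hat g(G_s*\sigma)\,dx$ is nonincreasing in $s$. Hence
$$E_{R^2t}(\sigma/2)\le R^{2+2\alpha}E_t(\sigma).$$
Let $\sigma$ be a competitor for $M(x,t)$, and define $\theta$ by $\theta^\delta=\frac14R^{-2-2\alpha}$. By (8),
$$E_{R^2t}(\theta\sigma/2)\le\big(\tfrac14+CT_1^{1+\alpha}\big)\theta\|\sigma\|<\|\theta\sigma/2\|.$$
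So $\theta\sigma/2$ is a competitor for $M(y,R^2t)$, which proves (16).

**Step 3: the singular set.** Let $u=U_\tau$ and $V=V_u$. For the potential $V1_{\{t>\varepsilon\}}$, integrate $-\partial_t\log\phi_{t,0}$ using (5) and Lemma 4. Letting $\varepsilon\to0$, we get
$$c\int_0^1\!\!\int V\,G_{t/K}(x-y)\,dx\,dt\le-\log\phi^V_{1,0}(y)\le C\int_0^1\!\!\int V\,G_{Kt}(x-y)\,dx\,dt.\tag{17}$$

Suppose $y\in\Theta(\tau)$. For $|x-y|\le\sqrt t$ and $4t\le T_1$, Theorem 3 and (16) give
$$u(x,4t)\ge cM(x,4t)\ge c'M(y,t).$$
By (15), the left side of (17) is infinite. So $y\in S(u)$.

Suppose now that $y\notin\Theta(\tau)$. For $t\le T_1$, put
$$m(t)=\max\big(1,\ \max\{M(y,4^kt):k\ge0,\ 4^kt\le T_1\}\big).$$
Then
$$\int_0^{T_1}t^\alpha b(m(t))\,dt\le C+\sum_{k\ge0}4^{-k(1+\alpha)}\int_0^{T_1}t^\alpha b(M(y,t))\,dt<\infty.$$

Given $z$, let $R$ be the least power of $2$ with $R\ge1+|z-y|/\sqrt t$. If $R^2t\le T_1$, then (16) gives $M(z,t)\le CR^\beta m(t)$. Otherwise, Theorem 3 and Lemma 1 give
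$$M(z,t)\le Ct^{-(1+\alpha)/\delta}\le CR^\beta m(t).$$
The upper bound of Theorem 3 now yields
$$u(x,t)\le C\big(1+|x-y|/\sqrt t\big)^\beta m(t).$$
By (15), for $t\le T_1$,
$$\int V(x,t)\,G_{Kt}(x-y)\,dx\le Ct^\alpha\big(1+b(m(t))\big).$$
So the right side of (17) is finite, and $y\notin S(u)$. ∎
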